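\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Flat}{Flat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The least singular value: a short proof]{A short proof of the least singular value bound for random symmetric matrices}
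\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random symmetric matrix of order $n$ whose upper triangle is filled with independent copies of a subgaussian variable of mean $0$ and variance $1$. Campos, Jenssen, Michelen and Sahasrabudhe proved that
\[ \P(\sigma_{\min}(A)\leq \eps n^{-1/2})\leq C\eps+e^{-cn}\qquad\text{for all }\eps\geq 0. \]
We give a short proof of this theorem, starting from three textbook inequalities. The proof bounds the density of states of $A$ after an exponentially small perturbation of the diagonal. It includes a half-page derivation, from gaussian concentration, of the negative correlation inequality behind the term $e^{-cn}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta$ be a real random variable with mean $0$ and variance $1$ which is \emph{subgaussian}, meaning that $B:=\sup_{p\geq1}p^{-1/2}(\E|\zeta|^p)^{1/p}$ is finite. Write $A\sim\Sym_n(\zeta)$ if $A$ is an $n\times n$ symmetric matrix whose entries $(A_{jk})_{j\leq k}$ are independent copies of $\zeta$.

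Near the origin the eigenvalues of $A$ have spacing of order $n^{-1/2}$. The least singular value $\sigma_{\min}(A)$ should therefore fall below $\eps n^{-1/2}$ with probability of order $\eps$, until $\eps$ is so small that exponentially rare events, such as two equal rows, take over. The matching upper bound was conjectured by Vershynin \cite{Ver} and proved by Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. In this paper we give a new proof.

\begin{theorem}\label{thm:main}
There are $C,c>0$, depending only on $\zeta$, such that for all $n\geq 1$ and $\eps\geq0$ the matrix $A\sim\Sym_n(\zeta)$ satisfies
\[ \P(\sigma_{\min}(A)\leq\eps n^{-1/2})\leq C\eps+e^{-cn}. \]
\end{theorem}

The proof in \cite{CJMS} has an arithmetic half, which adapts the machinery of \cite{RSM} in a long series of appendices, and an analytic half, which improves a first bound of $\eps^{1/4}$ to $\eps$ in several rounds. It relies on the local semicircle law \cite{ESY}, on no-gaps delocalization \cite{nogaps} and on the inverse Littlewood--Offord theorem of \cite{RV}. The proof below uses none of these three theorems and has no bootstrapping. Beyond elementary probability and linear algebra, it assumes only the bound $\|A\|_{op}=O(\sqrt n)$, the Hanson--Wright inequality and gaussian concentration.

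\subsection{Counting small eigenvalues}
We obtain Theorem~\ref{thm:main} from a first moment estimate. Let $N_A(\Lambda)$ be the number of eigenvalues of $A$ in an interval $\Lambda$.

\begin{theorem}\label{thm:count}
There are $C,c>0$, depending only on $B$, such that for $A\sim\Sym_n(\zeta)$ and every interval $\Lambda\subseteq[-1,1]$,
\[ \E\,N_A(\Lambda)\leq C\sqrt n\,|\Lambda|+Ce^{-cn}. \]
\end{theorem}

Bounds of this kind are named after Wegner \cite{Weg}. For Wigner matrices whose entries have a sufficiently regular density they were proved, with no additive error, by Erd\H{o}s, Schlein and Yau \cite{ESY} and by Maltsev and Schlein \cite{MS}.

\subsection{History of the problem}
For matrices with $n^2$ independent entries, the analogue of Theorem~\ref{thm:main} is due to Edelman \cite{Ede} in the gaussian case and to Rudelson and Vershynin \cite{RV} in the subgaussian case. The first exponential bound on the singularity probability of a sign matrix was found by Kahn, Koml\'os and Szemer\'edi \cite{KKS}, and the sharp rate by Tikhomirov \cite{Tik}.

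In the symmetric model, Costello, Tao and Vu \cite{CTV} showed that the singularity probability tends to zero. Nguyen \cite{Ngu} gave polynomial lower bounds for $\sigma_{\min}(A)$. Vershynin \cite{Ver} bounded the probability in Theorem~\ref{thm:main} by $C_\eta\eps^{1/8-\eta}+2e^{-n^c}$ for each $\eta>0$, and Jain, Sah and Sawhney \cite{JSS} improved this to $O(\eps^{1/8}+e^{-c\sqrt n})$. Campos, Jenssen, Michelen and Sahasrabudhe then settled the case $\eps=0$ for signs \cite{RSM}, followed by the full theorem \cite{CJMS}. The latter paper also has results on gaps between eigenvalues, which we do not revisit. Song and Wang \cite{SW} extended those results, and the underlying machinery, to entries that are not identically distributed.

Two recent preprints return to the case $\eps=0$. Liang, Yu and Yu \cite{LYY} give a new proof of the exponential singularity bound that needs no moment assumptions, and \cite{OAI} obtains the rate $(1/2+o(1))^n$ for symmetric sign matrices. These results concern exact singularity and rank, rather than the size of $\sigma_{\min}(A)$.

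\subsection{Negative correlation from concentration}\label{ss:negcor}
A central discovery of \cite{RSM} is that two kinds of small ball event are approximately negatively correlated. One confines a random vector to a very thin slab, and the other asks for its projection onto a $k$-dimensional space to be a constant factor shorter than usual; see also \cite[Theorem~1.5]{CJMS}. The proof there rests on a study of the geometry of level sets in gaussian space. We use a smoothed version, which has a much shorter proof.

Let $\xi:=\zeta-\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. For $t\in\R$ and a vector $x$, set
\[ \psi(t):=\E(1-\cos t\xi)=1-|\E e^{it\zeta}|^2,\qquad \|x\|_\zeta^2:=\sum_j\psi(x_j). \]
The quantity $\|x\|_\zeta$ is not homogeneous. For random signs it is comparable to the distance from $x$ to the lattice $\pi\mathbb Z^n$. Similar quantities appear in \cite{TV,LTV}.

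Let $\tau$ be a random vector with independent coordinates, each the sum of a $\mathrm{Poisson}(1/2)$ number of independent copies of $\xi$. It plays the part of the lazy vectors in \cite{KKS,RSM}. If $X$ has independent coordinates distributed as $\zeta$, then $\sqrt{1-\psi}\leq e^{-\psi/2}$ gives
\begin{equation}\label{eq:cf}
\big|\E\, e^{i\la X,x\ra}\big|\leq e^{-\|x\|_\zeta^2/2}=\E\, e^{i\la\tau,x\ra}.
\end{equation}

\begin{theorem}\label{thm:negcor}
There is $\beta\in(0,1)$, depending only on $B$, such that for every $u\in\R^d$ and every orthogonal projection $P$ on $\R^d$ of rank $k\geq0$,
\[ \E_\tau\Big[e^{-\la\tau,u\ra^2/2}\,\one\{\|P\tau\|_2^2\leq\beta k\}\Big]\leq 3e^{-\beta k/2}\,\E_\gamma\, e^{-\|\gamma u\|_\zeta^2/32}, \]
where $\gamma$ is a standard gaussian variable.
\end{theorem}

Without the indicator, the left-hand side equals $\E_\gamma e^{-\|\gamma u\|_\zeta^2/2}$. So, apart from the constant in the exponent, the two constraints cost as much as if they were independent.

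\section{Proof sketch}

\subsection{From eigenvalues to a quadratic form}
The proofs in \cite{Ver,CJMS} pass through the distance from a column to the span of the others. This leads to the ratio $|\la W^{-1}X,X\ra-a|/\|W^{-1}X\|_2$, where $W$ is a principal minor, $X$ is the deleted column and $a$ is the deleted diagonal entry. Most of the analytic work in \cite{CJMS} goes into the denominator, which is heavy-tailed and correlated with the numerator.

We avoid the denominator altogether. Add independent noise of size $e^{-cn}$ to the diagonal. By Wegner's averaging formula, the density of states at $0$ is then exactly the dimension times the density of $\la W^{-1}X,X\ra-a$ at $0$, and the same holds at other points after shifting the matrix. It remains to show that the characteristic function
\begin{equation}\label{eq:phi}
\varphi_W(t):=\E_X\,e^{it\la W^{-1}X,X\ra}
\end{equation}
has expected $L^1$ norm $O(n^{-1/2})$ on an exponentially long interval. For gaussian $X$ we would have $|\varphi_W(t)|=\Phi_W(2t)$, where
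\begin{equation}\label{eq:Phi}
\Phi_W(t):=\prod_j\big(1+t^2/\lambda_j^2\big)^{-1/4}
\end{equation}
and $\lambda_j$ are the eigenvalues of $W$. (We set $\Phi_W=0$ if $W$ is singular.) Small eigenvalues of $W$ only make $\Phi_W$ smaller, which is why no bootstrapping is needed.

\subsection{Ruling out arithmetic structure}
To compare $\varphi_W$ with $\Phi_W$, we must show that $\|x\|_\zeta$ is not abnormally small when $Wx$ lies near a given line. Given a counterexample $x$, we shrink it until no smaller multiple is structured on a set $D$ of about $n/3$ coordinates. A whole ball of approximate counterexamples then surrounds $x$, so it suffices to bound their expected gaussian measure.

The measure is small because $x_D$ is structured. On the other hand, because the smaller multiples of $x_D$ are unstructured, the small ball probability of $Wx$ has its natural size on average over the remaining coordinates. We prove this last statement by exposing the rows of a rectangular matrix one at a time and applying Theorem~\ref{thm:negcor} to each.

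Several ideas here are borrowed. Passing to the smallest structured multiple is the least common denominator method of \cite{RV}, applied to a subvector as in \cite{Ver}. Averaging over the vector is a form of the inversion of randomness of \cite{Tik}. The rectangular matrix, and the plan of controlling its rank by negative correlation, come from \cite{RSM}. We are able to omit the threshold function, the second moment argument, the random rounding and the nets of orthonormal frames that are used in \cite{RSM,CJMS}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects notation and standard facts. In Section~\ref{sec:smallball} we prove Theorem~\ref{thm:negcor} and the averaged small ball estimate, and in Section~\ref{sec:quasi} we use them to rule out structure. Section~\ref{sec:decouple} compares $\varphi_W$ with $\Phi_W$, and Section~\ref{sec:spectrum} integrates $\Phi_W$. Theorems~\ref{thm:count} and~\ref{thm:main} are proved in Section~\ref{sec:proof}.

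\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Notation}
The constants $C,c>0$, and those implicit in $\ls$ and $O(\cdot)$, depend only on $B$. We assume that $n$ is large in terms of $B$ until the end of Section~\ref{sec:proof}. In Sections~\ref{sec:prelim}--\ref{sec:spectrum},
\[ W=A+F,\qquad A\sim\Sym_n(\zeta),\qquad F\text{ fixed, real and diagonal},\qquad \|F\|_{op}\leq3, \]
and all estimates are uniform in $F$.

The vectors $X$ and $\tau$ are as in Section~\ref{ss:negcor}, $g$ is a standard gaussian vector and $\gamma$ is a standard gaussian variable. They are independent of each other and of $W$, and their dimensions are fixed by the context. We write $x_I$ for the restriction of $x$ to the coordinates in $I$, padded with zeros when convenient.

\subsection{Standard tools}
These are the three results we quote.

\begin{fact}\label{fact:tools}\leavevmode
\begin{enumerate}
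\item[(a)] There is $K\geq1$, depending only on $B$, such that $\cK:=\{\|W\|_{op}\leq K\sqrt n\}$ has probability at least $1-4e^{-n}$.
\item[(b)] For every fixed complex square matrix $G$, we have $\E|X^TGX-\Tr G|^4\ls\|G\|_{\HS}^4$.
\item[(c)] If $f$ is $1$-Lipschitz, then $\operatorname{Var}f(g)\leq1$ and $\P(f(g)\leq\E f(g)-t)\leq e^{-t^2/2}$ for $t\geq0$.
\end{enumerate}
\end{fact}

Part (a) follows from \cite[Corollary~4.4.8]{HDP}. Part (b) follows by integrating the Hanson--Wright inequality \cite[Theorem~6.2.1]{HDP} for the real and imaginary parts of $G$. For (c), see \cite[Theorems~3.20 and~5.6]{BLM}.

For a vector $x$ and a positive semidefinite matrix $S$, we have the gaussian integrals
\begin{equation}\label{eq:gauss}
e^{-\|x\|_2^2/2}=\E_g\,e^{i\la x,g\ra},\qquad \E_g\,e^{-\la Sg,g\ra/2}=\det(\Id+S)^{-1/2}.
\end{equation}
If also $\|S\|_{op}\leq1$ and $s\geq0$, then the inequality $1+sa\geq(1+s)^a$ for $a\in[0,1]$ gives
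\begin{equation}\label{eq:dettr}
\det(\Id+sS)\geq(1+s)^{\Tr S}.
\end{equation}

\subsection{Two facts about structure}

\begin{fact}\label{fact:norm}
We have $\|x+y\|_\zeta\leq\|x\|_\zeta+\|y\|_\zeta$ and $\|-x\|_\zeta=\|x\|_\zeta\leq\|x\|_2$, so $\|\cdot\|_\zeta$ is $1$-Lipschitz. There is $b\in(0,1)$, depending only on $B$, such that $\psi(t)\geq t^2/2$ for $|t|\leq b$.
\end{fact}

\begin{proof}
Since $2\|x\|_\zeta^2=\sum_j\E|1-e^{ix_j\xi}|^2$, the triangle inequality follows from Minkowski's inequality and $|1-e^{i(s+t)}|\leq|1-e^{is}|+|1-e^{it}|$. For the rest, note that $\psi$ is even and that $t^2-t^4\E\xi^4/24\leq\psi(t)\leq t^2$.
\end{proof}

\begin{fact}\label{fact:rare}
For all $\alpha,\sigma>0$, we have $\E\,e^{-\psi(\sigma\gamma)/\alpha}\ls(1+\sigma^{-1})\sqrt\alpha$.
\end{fact}

\begin{proof}
Let $t_0$ minimize $\psi$ on an interval $[\ell b,(\ell+1)b]$, where $\ell\in\mathbb Z$. For $t$ in this interval, Fact~\ref{fact:norm} gives $(t-t_0)^2/2\leq\psi(t-t_0)\leq4\psi(t)$. Hence $e^{-\psi/\alpha}$ has integral at most $\sqrt{8\pi\alpha}$ there. The maxima of the density of $\sigma\gamma$ on these intervals sum to at most $b^{-1}+\sigma^{-1}$.
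\end{proof}

\section{Negative correlation and small ball probabilities}\label{sec:smallball}

Our aim in this section is the following estimate. It says that if a third of the coordinates of $z$ are unstructured and the rest are gaussian, then $Wz$ is as spread out as one could hope.

\begin{lemma}\label{lem:smallball}
Let $D\subseteq[n]$ have size $d=\lfloor n/3\rfloor$, and let $L\geq1$ and $\kappa\geq e^{-\beta n/6}$. Suppose that $u\in\R^D$ satisfies $\E_\gamma e^{-\|\gamma u\|_\zeta^2/32}\leq L\kappa$. Define $z\in\R^n$ by $z_D=u$ and $z_{D^c}=g/(\kappa\sqrt n)$. Then for every $w\in\R^n$,
\[ \E_{W,z}\,e^{-\|Wz-w\|_2^2/2}\leq(CL\kappa)^n. \]
\end{lemma}

We start with the negative correlation inequality.

\begin{proof}[Proof of Theorem~\ref{thm:negcor}]
Set $\beta:=\frac1{32}\E[\gamma^2\one\{|\gamma|\leq b\}]$, so that $\E(1-e^{-\xi^2/2})=\E\psi(\gamma)\geq16\beta$. By \eqref{eq:gauss} and \eqref{eq:cf}, the expectation to be bounded is at most
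\begin{equation}\label{eq:nc1}
e^{\beta k/2}\,\E_\tau\, e^{-\la\tau,u\ra^2/2-\|P\tau\|_2^2/2}=e^{\beta k/2}\,\E_\gamma\E_g\,e^{-\|\gamma u+Pg\|_\zeta^2/2}.
\end{equation}
Fix $\gamma$, put $v=\gamma u$, and consider the $1$-Lipschitz function $f(g):=\|v+Pg\|_\zeta$. Since $(Pg)_j$ is gaussian with variance $P_{jj}\in[0,1]$,
\[ \E f^2=\sum_j\E_\xi\big[1-\cos(v_j\xi)\,e^{-P_{jj}\xi^2/2}\big]. \]
The bracket is at least $(1-\cos v_j\xi)/2$. It is also at least $1-e^{-P_{jj}\xi^2/2}\geq P_{jj}(1-e^{-\xi^2/2})$. Averaging the two bounds and using $\Tr P=k$, we get $\E f^2\geq\|v\|_\zeta^2/4+8\beta k$.

Let $m:=\E f$. By Fact~\ref{fact:tools}(c) we have $m^2\geq\E f^2-1$ and
\[ \E\,e^{-f^2/2}\leq\P(f\leq m/2)+e^{-m^2/8}\leq2e^{-m^2/8}\leq3e^{-\|v\|_\zeta^2/32-\beta k}. \]
Substituting this into \eqref{eq:nc1} proves the theorem.
\end{proof}

The next lemma is the Fourier replacement step of \cite{RSM}. For $D\subseteq[n]$, let $H$ be a $D^c\times D$ matrix whose rows are independent copies of $\tau\in\R^D$.

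\begin{lemma}\label{lem:replace}
For all $x,w\in\R^n$,
\[ \E_W\,e^{-\|Wx-w\|_2^2/2}\leq\E_H\,e^{-\|Hx_D\|_2^2/2-\|H^Tx_{D^c}\|_2^2/2}. \]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, the left-hand side is at most $\E_g|\E_We^{i\la Wx,g\ra}|$. For $j\notin D$ and $k\in D$, the coefficient of $A_{jk}$ in $\la Wx,g\ra$ is $g_jx_k+g_kx_j$. Keeping only the factors that come from these entries, \eqref{eq:cf} gives
\[ |\E_We^{i\la Wx,g\ra}|\leq\prod_{j\notin D,\,k\in D}e^{-\psi(g_jx_k+g_kx_j)/2}=\E_H\,e^{i\la Hx_D,g_{D^c}\ra+i\la H^Tx_{D^c},g_D\ra}. \]
Now average over $g$, using \eqref{eq:gauss} again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smallball}]
Apply Lemma~\ref{lem:replace} and integrate out $z_{D^c}$ by \eqref{eq:gauss}. This gives
\begin{equation}\label{eq:sb1}
\E_{W,z}\,e^{-\|Wz-w\|_2^2/2}\leq\E_H\bigg[e^{-\|Hu\|_2^2/2}\det\Big(\Id+\frac{HH^T}{\kappa^2n}\Big)^{-1/2}\bigg].
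\end{equation}
Expose the rows $\tau_1,\dots,\tau_{n-d}$ of $H$ in order, and keep some of them by the following rule. Let $P_j$ project $\R^D$ onto the orthogonal complement of the rows kept before step $j$, and let $k_j$ be its rank. Keep $\tau_j$ if $\|P_j\tau_j\|_2^2>\beta k_j$, and discard it otherwise. Each kept row lowers the rank by one.

Fix $0\leq k\leq d$ and a set $J$ of $d-k$ indices. Let $\Omega_J$ be the event that the kept rows are exactly those in $J$. On $\Omega_J$ their Gram determinant is $\prod_{j\in J}\|P_j\tau_j\|_2^2\geq\prod_{\ell=k+1}^d\beta\ell$. For positive semidefinite $S$, the determinant $\det(\Id+S)$ is the sum of the principal minors of $S$, all of which are nonnegative. Since $n!\geq(n/e)^n$, on $\Omega_J$ we have
\begin{equation}\label{eq:sb2}
\det\Big(\Id+\frac{HH^T}{\kappa^2n}\Big)^{-1/2}\leq\kappa^{d-k}\prod_{\ell=k+1}^d\Big(\frac n{\beta\ell}\Big)^{1/2}\leq\kappa^{d-k}(e/\beta)^{n/2}.
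\end{equation}

Next we integrate $e^{-\|Hu\|_2^2/2}=\prod_je^{-\la\tau_j,u\ra^2/2}$ over $\Omega_J$, from the last row to the first. The projection $P_j$ is determined by the earlier rows, so Theorem~\ref{thm:negcor} applies at each step. A row in $J$ contributes at most $3L\kappa$, by the case $P=0$. A row outside $J$ has $k_j\geq k$, so it contributes at most $3L\kappa e^{-\beta k/2}$. There are at least $n-2d\geq n/3$ rows outside $J$, and therefore
\begin{equation}\label{eq:sb3}
\E_H\big[e^{-\|Hu\|_2^2/2}\one_{\Omega_J}\big]\leq(3L\kappa)^{n-d}e^{-\beta kn/6}\leq(3L)^n\kappa^{n-d+k}.
\end{equation}
By \eqref{eq:sb2} and \eqref{eq:sb3}, each of the at most $2^n$ sets $J$ contributes at most $(CL\kappa)^n$ to \eqref{eq:sb1}.
\end{proof}

\section{Quasirandomness}\label{sec:quasi}

All of the arithmetic information we need is contained in one inequality, which takes the place of the master quasirandomness theorem \cite[Theorem~4.3]{CJMS}. Given $\alpha,c_1\in(0,1)$ and $y\in\R^n$, let $\cE(y)$ be the set of $n\times n$ symmetric matrices $V$ such that
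\begin{equation}\label{eq:E}
\|x_I\|_\zeta^2+\frac1n\dist(Vx,\R y)^2\geq\alpha\min\{\|x\|_2^2,\,n\}
\end{equation}
for all $x\in\R^n$ with $\|x\|_2\leq e^{c_1n}$ and all $I\subseteq[n]$ with $|I|\geq(1-\alpha)n$.

\begin{theorem}\label{thm:quasi}
There are $\alpha,c_1\in(0,1)$, depending only on $B$, such that for every $y\in\R^n$,
\[ \P(W\notin\cE(y))\ls e^{-c_1n}. \]
\end{theorem}

\subsection{Flat coordinates}
We first dispose of nearly sparse vectors by the usual net argument (compare \cite[Proposition~4.2]{Ver}). For $x\neq0$ and $\rho>0$, let
\[ \Flat(x):=\big\{j:\ \rho\|x\|_2\leq\sqrt n\,|x_j|\leq\rho^{-1}\|x\|_2\big\}. \]

\begin{lemma}\label{lem:flat}
There is $\rho\in(0,1/4)$, depending only on $B$, such that for every $y\in\R^n$ the following holds with probability $1-O(e^{-cn})$. Every $x\neq0$ with $\dist(Wx,\R y)\leq\rho\sqrt n\|x\|_2$ has $|\Flat(x)|\geq\rho n$.
\end{lemma}

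\begin{proof}
Fix a unit vector $x$, and choose $D$ of size $\lceil n/2\rceil$ with $\|x_D\|_2^2\geq1/2$. Then $\|\gamma x_D\|_\zeta^2\geq\gamma^2/4$ when $|\gamma|\leq b$. By Lemma~\ref{lem:replace}, \eqref{eq:gauss} and \eqref{eq:cf}, there is $a\in(0,1)$, depending only on $B$, such that for every $w$,
\[ \E\,e^{-\|Wx-w\|_2^2/2}\leq\big(\E_\gamma\,e^{-\|\gamma x_D\|_\zeta^2/2}\big)^{\lfloor n/2\rfloor}\leq e^{-2an}. \]
Hence $\P(\|Wx-w\|_2\leq a\sqrt n)\leq e^{-an}$.

A unit vector $x$ with $|\Flat(x)|<\rho n$ has fewer than $\rho n+\rho^2n\leq 2\rho n$ coordinates of size at least $\rho/\sqrt n$. It is therefore within $2\rho$ of a unit vector supported on at most $2\rho n$ coordinates. These sparse unit vectors have a $\rho$-net of size at most $(5/\rho^2)^{2\rho n}$, and the segment $\{w\in\R y:\|w\|_2\leq K\sqrt n\}$ has a $\rho\sqrt n$-net of size $O(1/\rho)$.

If $\cK$ holds and such an $x$ has $\dist(Wx,\R y)\leq\rho\sqrt n$, then some pair of net points satisfies $\|Wx'-w'\|_2\leq(3K+2)\rho\sqrt n$. Choose $\rho$ so that $(3K+2)\rho\leq a$ and $(5/\rho^2)^{2\rho}\leq e^{a/2}$, and take a union bound.
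\end{proof}

Fix this $\rho$ and put $R_0:=b\rho\sqrt n$. If $\|x\|_2\leq R_0$, then each $j\in\Flat(x)$ has $|x_j|\leq b$, and so $\psi(x_j)\geq\rho^2\|x\|_2^2/(2n)$. Since $\rho^3/4\geq\rho^4$, it follows that
\begin{equation}\label{eq:short}
\|x_I\|_\zeta\geq\rho^2\|x\|_2\qquad\text{if }\ \|x\|_2\leq R_0\ \text{ and }\ |I\cap\Flat(x)|\geq\rho n/2.
\end{equation}

\subsection{The volume argument}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
We choose $\alpha$ at the end, and the constants $C$ in this proof do not depend on it. Assume that $\sqrt\alpha\leq b\rho^3/2$ and $c_1\leq\min\{\alpha/32,\beta/6\}$. Put $r:=\sqrt{\alpha n}$ and $d:=\lfloor n/3\rfloor$. For large $n$ we have $1\leq r\leq\rho^2R_0/2$.

\medskip\noindent\textbf{Step 1: Shrinking a counterexample.}
Suppose that $\cK$ and the conclusion of Lemma~\ref{lem:flat} hold, and that $x,I$ violate \eqref{eq:E} with $V=W$. Then $x\neq0$ and $\dist(Wx,\R y)\leq\rho\sqrt n\|x\|_2$. So $|\Flat(x)|\geq\rho n$, and hence $|I\cap\Flat(x)|\geq\rho n/2$. As $\|x_I\|_\zeta<\rho^2\|x\|_2$, we see from \eqref{eq:short} that $\|x\|_2>R_0$. Since $\psi\leq1$, we also have
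\[ \|x\|_\zeta^2\leq\|x_I\|_\zeta^2+\alpha n\leq2r^2\qquad\text{and}\qquad\dist(Wx,\R y)\leq r\sqrt n. \]

Choose $D\subseteq[n]$ of size $d$ with $|D\cap\Flat(x)|\geq\rho n/2$. Let $s$ be the least number in $[R_0/\|x\|_2,1]$ with $\|sx_D\|_\zeta\leq2r$, and replace $x$ by $sx$. We still have $R_0\leq\|x\|_2\leq e^{c_1n}$ and $\dist(Wx,\R y)\leq r\sqrt n$, and now
\begin{equation}\label{eq:minimal}
\|x_D\|_\zeta\leq2r,\qquad\|\theta x_D\|_\zeta\geq\min\{\rho^2|\theta|\|x\|_2,\,2r\}\quad\text{for all }|\theta|<1.
\end{equation}
The second inequality follows from \eqref{eq:short} when $\|\theta x\|_2\leq R_0$, and from the minimality of $s$ otherwise.

\medskip\noindent\textbf{Step 2: From one vector to a ball.}
Choose $R\in\{R_0,2R_0,4R_0,\dots\}$ with $R\leq\|x\|_2<2R$, and put $\kappa:=r/R\geq e^{-c_1n}$. For each $R$, fix in advance an $r\sqrt n$-net of size $O(R)$ for the segment $\{w\in\R y:\|w\|_2\leq2KR\sqrt n\}$. Some point $w$ of this net has $\|Wx-w\|_2\leq2r\sqrt n$.

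Let $\|z-x\|_2\leq r$. By \eqref{eq:minimal}, Fact~\ref{fact:norm} and $r\leq\rho^2R/2$,
\begin{equation}\label{eq:Sigma}
\|z_D\|_\zeta\leq3r,\qquad\|\theta z_D\|_\zeta\geq\min\{\rho^2|\theta|R/2,\,r\}\quad\text{for all }|\theta|<1,
\end{equation}
while $\cK$ gives
\begin{equation}\label{eq:near}
\|Wz-w\|_2\leq3Kr\sqrt n.
\end{equation}
Now let $z:=Rg/\sqrt n$ be random. The ball of radius $r$ about $x$ contains a cube of side $2r/\sqrt n$. All of its points have norm at most $3R$, so the density of $z$ is at least $(n/(2\pi R^2))^{n/2}e^{-9n/2}$ there. We conclude that, for some triple $(D,R,w)$, the matrix $W$ satisfies
\begin{equation}\label{eq:lower}
\P_z\big(\text{\eqref{eq:Sigma} and \eqref{eq:near} hold}\big)\geq(e^{-5}\kappa)^n.
\end{equation}

\medskip\noindent\textbf{Step 3: The first moment.}
Fix $(D,R,w)$, and condition on a value of $z_D$ satisfying \eqref{eq:Sigma}. Put $u:=z_D/r$. Taking $\theta=\gamma/r$ in \eqref{eq:Sigma} gives
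\[ \E_\gamma\,e^{-\|\gamma u\|_\zeta^2/32}\leq\E_\gamma\,e^{-\rho^4\gamma^2/(128\kappa^2)}+e^{-r^2/32}+\P(|\gamma|\geq r)\leq\frac{8\kappa}{\rho^2}+3e^{-\alpha n/32}\leq\frac{11\kappa}{\rho^2}. \]
So Lemma~\ref{lem:smallball} applies to $z/r$ and $w/r$, with $L=11/\rho^2$. By Markov's inequality, the conditional probability of \eqref{eq:near} is at most $e^{9K^2n/2}(CL\kappa)^n$. Moreover $R/\sqrt n\geq b\rho$, so Fact~\ref{fact:rare} gives
\[ \P(\|z_D\|_\zeta\leq3r)\leq e^{9n}\,\E\,e^{-\|z_D\|_\zeta^2/\alpha}\leq C^n\alpha^{d/2}. \]
Thus the left-hand side of \eqref{eq:lower} has expectation at most $C^n\alpha^{d/2}\kappa^n$ over $W$. By Markov's inequality again, \eqref{eq:lower} holds with probability at most $C^n\alpha^{d/2}$.

There are $O(2^ne^n)$ triples $(D,R,w)$. If $\alpha$ is small enough, the probability that \eqref{eq:lower} holds for any of them is therefore at most $e^{-n}$. We finish by adding the failure probabilities of $\cK$ and Lemma~\ref{lem:flat}, and decreasing $c_1$ if necessary, which only enlarges $\cE(y)$.
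\end{proof}

The constants $\alpha$ and $c_1$ are fixed from now on.

\section{Decoupling the quadratic form}\label{sec:decouple}

Here we show that the function $\varphi_W$ from \eqref{eq:phi} obeys essentially the same bound \eqref{eq:Phi} as it does for gaussian $X$.

\begin{lemma}\label{lem:decouple}
There is $c_2\in(0,c_1/2]$, depending only on $B$, such that for every $t\neq0$,
\[ \E\big[|\varphi_W(t)|\,\one\{\sigma_{\min}(W)\geq|t|e^{-c_2n}\}\big]\leq\E\,\Phi_W(c_2t)+O(e^{-c_2n}). \]
\end{lemma}

The proof begins with a standard symmetrization (see \cite{Got,KS}), using a random set of coordinates as in \cite[Section~5]{CJMS}. We then take a second Fourier transform, which lets Theorem~\ref{thm:quasi} replace the remaining discrete vector by a gaussian one.

\begin{proof}
Fix $W$ with $\sigma_{\min}(W)\geq|t|e^{-c_1n/2}$, and put $M:=tW^{-1}$, so that $\|M\|_{op}\leq e^{c_1n/2}$. Let $J$ contain each element of $[n]$ independently with probability $\alpha/2$. Put $I:=J^c$ and $Y:=(X-X')_J$, where $X'$ is an independent copy of $X$.

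For fixed $J$, Cauchy--Schwarz gives $|\varphi_W(t)|^2\leq\E_{X_I}|\E_{X_J}e^{i\la MX,X\ra}|^2$. When we expand the square using $X'_J$, the only term of the phase that involves $X_I$ is $2\la MY,X_I\ra$. By \eqref{eq:cf},
\[ |\varphi_W(t)|^2\leq\E_{J,Y}\big|\E_{X_I}e^{2i\la MY,X_I\ra}\big|\leq\E_{J,Y}\,e^{-\|(2MY)_I\|_\zeta^2/2}. \]
The vector $x=2MY$ has $Wx\in\R Y$. Applying \eqref{eq:E} to it yields
\begin{equation}\label{eq:dec1}
|\varphi_W(t)|^2\leq\E_Y\,e^{-\alpha\|MY\|_2^2/2}+e_1(W),
\end{equation}
where
\[ e_1(W):=e^{-\alpha n/2}+\P_{J,Y}\big(W\notin\cE(Y)\text{ or }|J|>\alpha n\text{ or }2\|Y\|_2>e^{c_1n/2}\big). \]

For every $x$ we have $\E_Ye^{i\la Y,x\ra}=\prod_j(1-\alpha\psi(x_j)/2)\leq e^{-\alpha\|x\|_\zeta^2/2}$. Take $x=\sqrt\alpha Mg$, which has $Wx\in\R g$. By \eqref{eq:gauss}, and then by \eqref{eq:E} with $I=[n]$,
\begin{equation}\label{eq:dec2}
\E_Y\,e^{-\alpha\|MY\|_2^2/2}\leq\E_g\,e^{-\alpha\|\sqrt\alpha Mg\|_\zeta^2/2}\leq\E_g\,e^{-\alpha^3\|Mg\|_2^2/2}+e_2(W),
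\end{equation}
where $e_2(W):=e^{-\alpha^2n/2}+\P_g(W\notin\cE(g)\text{ or }\|g\|_2>e^{c_1n/2})$.

The last expectation in \eqref{eq:dec2} equals $\Phi_W(\alpha^{3/2}t)^2$, by \eqref{eq:gauss}. Together with \eqref{eq:dec1}, this gives
\[ |\varphi_W(t)|\leq\Phi_W(\alpha^{3/2}t)+\big(e_1(W)+e_2(W)\big)^{1/2}. \]
Since $Y$ and $g$ are independent of $W$, Theorem~\ref{thm:quasi} and the inequalities of Chernoff and Markov show that $\E_W(e_1+e_2)\ls e^{-cn}$. The lemma follows from Jensen's inequality, since $\Phi_W(t)$ decreases with $|t|$.
\end{proof}

\section{The spectrum near zero}\label{sec:spectrum}

This section is devoted to the following bound.

\begin{lemma}\label{lem:integral}
For every $T>0$,
\[ \int_{-T}^T\E\,\Phi_W(t)\,dt\ls n^{-1/2}+Tne^{-c_1n}. \]
\end{lemma}

For this we need $W$ to have a few eigenvalues of size $O(n^{-1/2})$, in the weak sense measured by
\[ \nu(\eta):=\sum_j\frac{\eta^2}{\lambda_j^2+\eta^2}=\eta\,\Im\Tr(W-i\eta)^{-1}. \]
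Let $W^{(j)}$ be $W$ with row and column $j$ removed. Let $\cF$ be the event that $W^{(j)}\in\cE(0)$ for all $j$, where $\cE(0)$ is taken in dimension $n-1$. By Theorem~\ref{thm:quasi}, $\P(\cF^c)\ls ne^{-c_1n}$.

\begin{lemma}\label{lem:few}
If $\eta\geq\eta_0:=60n^{-1/2}$, then $\P\big(\cF\text{ and }7\leq\nu(\eta)\leq28\big)\ls(n\eta^2)^{-1}$.
\end{lemma}

We use the self-consistent equation for the resolvent, as in proofs of the local semicircle law \cite{ESY,CMS}. For our crude purpose one application of Cauchy--Schwarz is enough, given the following negative moment.

\begin{lemma}\label{lem:negmoment}
Let $V\in\cE(0)$ be a fixed $n\times n$ matrix and let $\eta\geq n^{-1/2}$. Suppose that $S:=\eta^2(V^2+\eta^2)^{-1}$ has $\Tr S\geq6$. Then $Z:=\eta^2+\la SX,X\ra$ satisfies $\E Z^{-2}\ls1$.
\end{lemma}

\begin{proof}
Let $1\leq s\leq n$ and $x:=\sqrt{2s}\,S^{1/2}g$. By \eqref{eq:gauss} and \eqref{eq:cf},
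\[ \E\,e^{-sZ}\leq\E_g\,e^{-s\eta^2-\|x\|_\zeta^2/2}. \]
With probability at least $1-e^{-n/2}$ we have $\|g\|_2\leq2\sqrt n$. In that case $\|x\|_2\leq3n$, and $\|Vx\|_2^2/n\leq8s\eta^2$ because $\|V^2S\|_{op}\leq\eta^2$. So \eqref{eq:E} gives $s\eta^2+\|x\|_\zeta^2/2\geq\frac\alpha8\min\{\|x\|_2^2,n\}$. By \eqref{eq:gauss} and \eqref{eq:dettr},
\[ \P(Z\leq1/s)\leq e\,\E\,e^{-sZ}\ls\det(\Id+\alpha sS/2)^{-1/2}+e^{-\alpha n/8}\ls s^{-3}. \]
Since $Z\geq1/n$, this bound holds for all $s\geq1$, and the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Put $G:=(W-i\eta)^{-1}$, $G^{(j)}:=(W^{(j)}-i\eta)^{-1}$, $h:=\Tr G$ and $\nu:=\nu(\eta)$. Let $X_j$ be column $j$ of $W$ without its diagonal entry; it is independent of $W^{(j)}$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
-1/G_{jj}=i\eta-W_{jj}+X_j^TG^{(j)}X_j=:i\eta+h+\Delta_j.
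\end{equation}
The imaginary part of \eqref{eq:schur} is $Z_j/\eta$, where
\[ Z_j:=\eta^2+\la S_jX_j,X_j\ra,\qquad S_j:=\eta^2\big((W^{(j)})^2+\eta^2\big)^{-1}. \]
Hence $|G_{jj}|^2Z_j=\eta\Im G_{jj}$, and so $\sum_j|G_{jj}|^2Z_j=\nu$.

Suppose that $7\leq\nu\leq28$. Multiplying \eqref{eq:schur} by $G_{jj}$ and summing over $j$ gives
\[ -\sum_jG_{jj}\Delta_j=n+h^2+i\eta h. \]
The right-hand side has real part at least $n-\nu^2/\eta^2-\nu\geq n/2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
n^2/4\leq28\sum_j|\Delta_j|^2/Z_j.
\end{equation}

We show that \eqref{eq:CS} is unlikely. Taking the logarithmic derivative in $\eta$ of the identity $G_{jj}=\det(W^{(j)}-i\eta)/\det(W-i\eta)$ gives $h-\Tr G^{(j)}=(G^2)_{jj}/G_{jj}$. Since $|(G^2)_{jj}|\leq\sum_k|G_{jk}|^2=\eta^{-1}\Im G_{jj}$, we obtain
\[ |h-\Tr G^{(j)}|\leq\eta^{-1},\qquad\text{and hence}\qquad|\nu-\Tr S_j|\leq1. \]
So the event in the lemma is contained in each of the events
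\[ \cF_j:=\{W^{(j)}\in\cE(0)\text{ and }6\leq\Tr S_j\leq29\}. \]
Using $Z_j\geq\eta^2$, we also have
\[ \frac{|\Delta_j|^2}{Z_j}\leq\frac{3W_{jj}^2}{\eta^2}+\frac{3|X_j^TG^{(j)}X_j-\Tr G^{(j)}|^2+3\eta^{-2}}{Z_j}. \]
The event $\cF_j$ depends only on $W^{(j)}$, and on it $\|G^{(j)}\|_{\HS}^2=\eta^{-2}\Tr S_j\leq29\eta^{-2}$. Condition on $W^{(j)}$, and apply Cauchy--Schwarz, Fact~\ref{fact:tools}(b) and Lemma~\ref{lem:negmoment} in dimension $n-1$. This gives $\E[\one_{\cF_j}|\Delta_j|^2/Z_j]\ls\eta^{-2}$. By \eqref{eq:CS} and Markov's inequality, the probability in the lemma is $O(n^{-2}\cdot n\eta^{-2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Let $\eta_*$ be the least $\eta\in\{\eta_0,2\eta_0,4\eta_0,\dots\}$ with $\nu(\eta)\geq7$. It exists because $\nu(\eta)\to n$ as $\eta\to\infty$. Since $\nu(2\eta)\leq4\nu(\eta)$, either $\eta_*=\eta_0$ or $7\leq\nu(\eta_*)\leq28$. So Lemma~\ref{lem:few} gives
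\[ \E[\eta_*\one_\cF]\ls\eta_0+\sum_{\ell\geq1}\frac1{n2^\ell\eta_0}\ls n^{-1/2}. \]
Applying \eqref{eq:dettr} with $S=\eta_*^2(W^2+\eta_*^2)^{-1}$ and $s=t^2/\eta_*^2$ shows that $\Phi_W(t)\leq(1+t^2/\eta_*^2)^{-7/4}$. Thus $\int_\R\Phi_W\leq\pi\eta_*$. We use this bound on $\cF$, and the bound $\Phi_W\leq1$ on $\cF^c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It is convenient to work with $A\sim\Sym_{n+1}(\zeta)$. For $\delta\in(0,1)$, let $\widetilde A:=A+\operatorname{diag}(U_1,\dots,U_{n+1})$, where the $U_j$ are independent of each other and of $A$, with density $p(u):=\delta^{-1}(1-|u|/\delta)_+$. The Fourier transform of $p$ satisfies
\begin{equation}\label{eq:phat}
0\leq\widehat p(t)=\Big(\frac{\sin(\delta t/2)}{\delta t/2}\Big)^2\leq\min\Big\{1,\frac4{\delta^2t^2}\Big\}.
\end{equation}
Let $V$ be $\widetilde A$ with its first row and column removed, and let $X$ be the first column of $A$ without its first entry. Define the rational function
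\[ q(\lambda):=\lambda-A_{11}+X^T(V-\lambda)^{-1}X. \]
The following identity is the averaging argument of Wegner \cite{Weg}. It holds in every dimension.

\begin{lemma}\label{lem:wegner}
For every bounded interval $\Lambda$,
\[ \E\,N_{\widetilde A}(\Lambda)=(n+1)\,\E\int_\Lambda p(q(\lambda))\,d\lambda. \]
In particular, $\E\,N_{\widetilde A}(\Lambda)\leq(n+1)|\Lambda|/\delta$.
\end{lemma}

\begin{proof}
Let $(v_k)$ be an orthonormal eigenbasis of $\widetilde A$, with eigenvalues $\lambda_k$. By the Schur complement formula, for non-real $z$,
\[ \sum_k\frac{v_k(1)^2}{\lambda_k-z}=\big((\widetilde A-z)^{-1}\big)_{11}=\frac1{U_1-q(z)}. \]
The function $q$ does not depend on $U_1$, and $q'\geq1$ on the real line away from its poles. Comparing residues gives
\[ \sum_{k:\,\lambda_k\in\Lambda}v_k(1)^2=\sum_{\lambda\in\Lambda:\,q(\lambda)=U_1}\frac1{q'(\lambda)}. \]
Average over $U_1$, substituting $U_1=q(\lambda)$ on each of the intervals into which the poles divide $\Lambda$. The right-hand side becomes $\int_\Lambda p(q(\lambda))\,d\lambda$. By symmetry between the coordinates, the full expectation of the left-hand side is $\E N_{\widetilde A}(\Lambda)/(n+1)$.
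\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The theorem is trivial for bounded $n$, so let $n$ be large. Take $\delta:=e^{-c_2n/8}$ and $T:=\delta^{-3}$. Fix $\lambda\in[-2,2]$ and put $W:=V-\lambda$. Conditionally on the $U_j$, this matrix has the form fixed in Section~\ref{sec:prelim}.

The last assertion of Lemma~\ref{lem:wegner}, applied to $V$ in place of $\widetilde A$, shows that $W$ is almost surely invertible and that $\P(\sigma_{\min}(W)\leq\delta^5)\leq2n\delta^4$. Since $Te^{-c_2n}=\delta^5$, Lemma~\ref{lem:decouple} gives
\[ \E|\varphi_W(t)|\leq\E\,\Phi_W(c_2t)+O(n\delta^4)\qquad\text{for }0<|t|\leq T. \]
By Fourier inversion, \eqref{eq:phat} and Lemma~\ref{lem:integral},
\[ \E\,p(q(\lambda))\leq\frac1{2\pi}\int_\R\widehat p(t)\,\E|\varphi_W(t)|\,dt\ls n^{-1/2}+Tn\delta^4+\frac1{\delta^2T}\ls n^{-1/2}. \]
Lemma~\ref{lem:wegner} now gives $\E N_{\widetilde A}(\Lambda')\ls\sqrt n\,|\Lambda'|$ for every interval $\Lambda'\subseteq[-2,2]$. Finally $\|\widetilde A-A\|_{op}\leq\delta$, so for $\Lambda\subseteq[-1,1]$ Weyl's inequality yields
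\[ \E\,N_A(\Lambda)\leq\E\,N_{\widetilde A}(\Lambda+[-\delta,\delta])\ls\sqrt n\,(|\Lambda|+\delta).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\sim\Sym_n(\zeta)$. We may assume that $\eps\leq1$. By Markov's inequality and Theorem~\ref{thm:count} with $\Lambda=[-\eps n^{-1/2},\eps n^{-1/2}]$,
\[ \P(\sigma_{\min}(A)\leq\eps n^{-1/2})\leq2C\eps+Ce^{-cn}. \]
After halving $c$, this proves the theorem for all $n\geq n_0$, where $n_0$ depends only on $B$.

For the remaining $n$ we allow the constants to depend on $\zeta$. The determinant of $A$ is an affine function of $A_{11}$ with slope $\det A^{(1)}$, and $\zeta$ is not constant. By induction, $\P(\det A\neq0)>0$ for every $n$. So there is $\eps_0>0$ such that $\P(\sigma_{\min}(A)\leq\eps_0)\leq1-\eps_0$ for all $n<n_0$. Taking $c\leq\eps_0/n_0$ covers the case $\eps\leq\eps_0$, and taking $C\geq1/\eps_0$ covers the case $\eps>\eps_0$.
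\end{proof}

\end{document}
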